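\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{keylemma}{Quantitative Key Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tvarphi}{\widetilde{\varphi}}
\newcommand{\Sspace}{C_\dagger^{1,\tau}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Holder}{\textsc{H\"older}}
\newcommand{\partn}[1]{\par\smallskip\noindent\textbf{#1.}}
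\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp criteria for phase transitions in temperature]{Sharp criteria for phase transitions in temperature for intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the \textsc{Manneville--Pomeau} map of parameter~$\alpha$, we show that a \Holder{} continuous potential of any exponent undergoes a phase transition in temperature whenever~$\delta_0$ is its unique maximizing measure and its ergodic sums along the indifferent branch decrease at least logarithmically. The converse holds for all potentials of exponent~$\gamma$ if and only if $\gamma\ge\alpha/(1+\alpha)$. A second criterion, that~$\delta_0$ remain maximizing after a small multiple of~$x^\alpha$ is added, characterizes phase transitions in temperature if and only if $\gamma>\alpha/(2+2\alpha)$. It becomes valid for every exponent when~$x^\alpha$ is replaced by a suitable continuous function, which cannot be \Holder{} continuous. We also answer two cohomological questions of \textsc{Coronel}, \textsc{Inoquio-Renteria} and \textsc{Rivera-Letelier}.
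\end{abstract}

\maketitle

\section{Introduction}

For a uniformly expanding map, the pressure of a \Holder{} continuous potential depends analytically on the temperature. A single indifferent fixed point can destroy this property, because at low temperatures the system may freeze at that point. The classical example is the geometric potential of a \textsc{Manneville--Pomeau} map~\cite{PS}, a smooth counterpart of the examples of \textsc{Hofbauer}~\cite{Hof}. This article is concerned with deciding which potentials behave in this way.

\textsc{Coronel}, \textsc{Inoquio-Renteria} and \textsc{Rivera-Letelier}~\cite{CIR} related this problem to ergodic optimization. They work in spaces of differentiable potentials introduced by \textsc{Sarig}~\cite{Sar}, and their Main Theorem treats potentials that behave near~$0$ like a negative multiple of a power of~$x$. In the companion paper~\cite{CR}, \textsc{Coronel} and \textsc{Rivera-Letelier} characterized the phase transitions in temperature that persist under \Holder{} perturbations, and all of them when the \Holder{} exponent equals the parameter of the map. Here we assume neither differentiability, nor an asymptotic form, nor persistence. We give two explicit criteria and determine the exact range of \Holder{} exponents in which each of them is valid.

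\subsection{Phase transitions in temperature}

Fix~$\alpha$ in $(0,+\infty)$, put
\[
\gamma_*\coloneqq\frac{\alpha}{1+\alpha},
\]
and let $f\colon[0,1]\to[0,1]$ be given by $f(x)=x+x^{1+\alpha}$ if this number is at most~$1$, and by $f(x)=x+x^{1+\alpha}-1$ otherwise. Put $x_0\coloneqq1$, let~$x_1$ be the discontinuity of~$f$, and let~$x_{n+1}$ be the preimage of~$x_n$ in $[0,x_1]$. For $n\ge0$, put $J_n\coloneqq(x_{n+1},x_n]$.

Let~$\sM$ be the space of $f$-invariant \textsc{Borel} probability measures, and write~$h_\mu$ for the entropy of~$\mu$. A \emph{potential} is a continuous function $\varphi\colon[0,1]\to\R$. We put
\[
S_n\varphi\coloneqq\sum_{j=0}^{n-1}\varphi\circ f^j
\quad\text{and}\quad
P(\varphi)\coloneqq\sup_{\mu\in\sM}\Bigl(h_\mu+\int\varphi\dd\mu\Bigr).
\]
A measure is \emph{maximizing} for~$\varphi$ if it maximizes $\int\varphi\dd\mu$ over~$\sM$. The potential~$\varphi$ undergoes a \emph{phase transition in temperature} if $\beta\mapsto P(\beta\varphi)$ is not real-analytic on $(0,+\infty)$. We measure the behavior of~$\varphi$ at the indifferent fixed point by
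\[
\lambda(\varphi)\coloneqq\limsup_{n\to+\infty}\frac{1}{\log n}\,\sup_{J_n}S_n(\varphi-\varphi(0))\in[-\infty,+\infty].
\]
This number depends only on the germ of~$\varphi$ at~$0$.

For~$\gamma$ in $(0,1]$, let~$C^\gamma$ be the space of \Holder{} continuous potentials of exponent~$\gamma$. For $\tau>0$, \textsc{Sarig}'s space~$\Sspace$ consists of the potentials that are~$C^1$ on $(0,1]$ and whose \emph{leading coefficient} $\lim_{x\to0^+}\varphi'(x)/(\tau x^{\tau-1})$ exists in~$\R$. To treat both at once, let~$\cH^\gamma$ be the space of potentials that are \Holder{} continuous of some exponent on $[0,1]$, and of exponent~$\gamma$ on each~$J_n$ with a constant independent of~$n$. Then $C^\gamma\subseteq\cH^\gamma$, and each~$\Sspace$ is contained in~$\cH^\gamma$ for some $\gamma>\gamma_*$ (Lemma~\ref{l:sarig}).

\begin{theo}\label{t:local}
Let~$\varphi$ be a \Holder{} continuous potential. The following hold.
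\begin{enumerate}
\item[1.] If $\lambda(\varphi)<0$ and~$\delta_0$ is the unique maximizing measure for~$\varphi$, then~$\varphi$ undergoes a phase transition in temperature.
\item[2.] If~$\varphi$ is in~$\cH^{\gamma_*}$ and undergoes a phase transition in temperature, then $\lambda(\varphi)<0$ and~$\delta_0$ is the unique maximizing measure for~$\varphi$.
\end{enumerate}
\end{theo}

Above the exponent~$\gamma_*$, the condition $\lambda(\varphi)<0$ is an integral test.

\begin{coro}\label{c:integral}
Let~$\varphi$ be in~$\cH^\gamma$ for some $\gamma>\gamma_*$; for instance, let~$\varphi$ be in any of the spaces~$\Sspace$. Then~$\varphi$ undergoes a phase transition in temperature if and only if~$\delta_0$ is its unique maximizing measure and
\begin{equation}\label{e:integral}
\limsup_{x\to0^+}\frac{1}{\log(1/x)}\int_x^1\frac{\varphi(t)-\varphi(0)}{t^{1+\alpha}}\dd t<0.
\end{equation}
\end{coro}

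Suppose~$\varphi$ is in~$\Sspace$ and has leading coefficient~$c$. The left side of~\eqref{e:integral} equals~$0$ if $\tau>\alpha$, it equals~$c$ if $\tau=\alpha$, and it is infinite with the sign of~$c$ if $\tau<\alpha$ and $c\neq0$. So the corollary contains \cite[Theorem~1(2, 3) and Theorem~2]{CIR}. It also decides the case $\tau<\alpha$ and $c=0$, which those results do not settle.

\subsection{Test potentials and sharpness of the exponents}

We call a potential~$\psi$ a \emph{test potential} for a class of potentials if, for every~$\varphi$ in that class, the following are equivalent:
\begin{itemize}
\item $\varphi$ undergoes a phase transition in temperature;
\item there is $\varepsilon>0$ such that~$\delta_0$ is maximizing for $\varphi+\varepsilon\psi$.
\end{itemize}
A test potential thus reduces the occurrence of a phase transition to a problem in ergodic optimization, in which entropy plays no role. Throughout the paper we put
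\[
\xi(x)\coloneqq x^\alpha.
\]

\begin{theo}\label{t:test}
The following hold.
\begin{enumerate}
\item[1.] For every~$\gamma$ in $(\gamma_*/2,1]$, the function~$\xi$ is a test potential for~$\cH^\gamma$.
\item[2.] There is a test potential for the class of all \Holder{} continuous potentials.
\end{enumerate}
\end{theo}

The ranges of exponents in Theorems~\ref{t:local}(2) and~\ref{t:test}(1) are optimal, including their endpoints.

\begin{theo}\label{t:sharp}
The following hold.
\begin{enumerate}
\item[1.] For every~$\gamma$ in $(0,\gamma_*)$ there are two potentials in~$C^\gamma$ that coincide near~$0$ and have~$\delta_0$ as their unique maximizing measure, exactly one of which undergoes a phase transition in temperature.
\item[2.] Let~$\psi$ be a \Holder{} continuous potential such that~$-\psi$ undergoes a phase transition in temperature, for example $\psi=\xi$. Then there is~$\varphi$ in~$C^{\gamma_*/2}$ undergoing a phase transition in temperature, such that~$\delta_0$ is not maximizing for $\varphi+\varepsilon\psi$ for any $\varepsilon>0$.
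\end{enumerate}
\end{theo}

By item~1, below~$\gamma_*$ no condition on the germ at~$0$, together with~$\delta_0$ being the unique maximizing measure, characterizes phase transitions in temperature. By item~2, for $\gamma\le\gamma_*/2$ no element~$\psi$ of~$C^\gamma$ is a test potential for~$C^\gamma$. Indeed, $-\psi$ passes the test with $\varepsilon=1$, so it would undergo a phase transition in temperature and item~2 would apply. In particular, the test potential in Theorem~\ref{t:test}(2) cannot be \Holder{} continuous. We obtain it from a separation theorem and have no formula for it.

\subsection{The Quantitative Key Lemma}

The Key Lemma of~\cite{CIR} states that $P(\varphi)>\int\varphi\dd\mu$ for every \Holder{} continuous~$\varphi$ and every $\mu\neq\delta_0$ in~$\sM$. The necessity of our two explicit criteria comes from the following lower bound for the difference.

\begin{keylemma}
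Let~$\gamma$ be in $(\gamma_*/2,1]$ and let~$\varphi$ be in~$\cH^\gamma$. There is $\varepsilon>0$ such that for every~$\mu$ in~$\sM$,
\[
P(\varphi)\ge\int\varphi\dd\mu+\varepsilon\int\xi\dd\mu.
\]
\end{keylemma}

Since $\log Df$ is comparable to~$\xi$, the last integral is comparable to the \textsc{Lyapunov} exponent of~$\mu$. The statement is false for $\gamma=\gamma_*/2$, by Theorem~\ref{t:sharp}(2).

\subsection{Notes and references}

Two cohomological questions are raised in \cite[\S1.4]{CIR}. The first asks whether every \Holder{} continuous~$\varphi$ that vanishes at~$0$ and undergoes a phase transition in temperature satisfies $\varphi\le-\varepsilon\xi+h\circ f-h$ for some $\varepsilon>0$ and some bounded measurable~$h$. This inequality makes~$\delta_0$ maximizing for $\varphi+\varepsilon\xi$, so the answer is negative by Theorem~\ref{t:sharp}(2).

The second concerns a potential in~$\Sspace$, with $\tau\le\alpha$, that vanishes at~$0$, has negative leading coefficient, and has~$\delta_0$ as its unique maximizing measure. It asks whether this potential is cohomologous, through a bounded measurable function, to one of the same kind that is negative on $(0,1]$. The answer is positive.

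\begin{theo}\label{t:cohomology}
Let~$\varphi$ be a \Holder{} continuous potential such that $\varphi-\varphi(0)\le-c\xi$ near~$0$ for some $c>0$, and such that~$\delta_0$ is its unique maximizing measure. Then there are $\varepsilon>0$ and a trigonometric polynomial~$h$ of period~$1$ such that
\[
\varphi-\varphi(0)+h-h\circ f\le-\varepsilon\xi\quad\text{on }[0,1].
\]
Moreover, for every $\tau\le\alpha$, the function $h-h\circ f$ is in~$\Sspace$ and has leading coefficient~$0$.
\end{theo}

Theorem~\ref{t:local}(1) was known for potentials in~$\Sspace$ with $\tau\le\alpha$ and negative leading coefficient \cite[Main Theorem]{CIR}. For $\alpha\le1$ and potentials in~$C^\alpha$, both items of Theorem~\ref{t:local} are in \cite[Theorem~C]{CR}. The closest result to Theorem~\ref{t:test} is \cite[Theorem~B]{CR}: for $\gamma\le\min\{\alpha,1\}$, a potential undergoes a phase transition in temperature that is persistent in~$C^\gamma$ if and only if~$\delta_0$ is maximizing for all nearby potentials. For $\gamma<\alpha$, this leaves out even the geometric potential. As pointed out in \cite[\S1.4]{CR}, below the exponent~$\gamma_*$ induced potentials have unbounded distortion in general.

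The Key Lemma originates in~\cite{IR}. Gaining pressure by modifying one orbit at many places is a familiar strategy; see for example~\cite{BCFT}. Proposition~\ref{p:localization} below is modeled on the reduction of ergodic optimization over a countable alphabet to a finite one, carried out under bounded variation hypotheses in~\cite{JMU,BG,BF}. Potentials made of small bumps along the indifferent branch were used in~\cite{Mor,GI} to obstruct the existence of continuous sub-actions. An integral like the one in~\eqref{e:integral}, for a modulus of continuity, appears in the study of sub-actions in~\cite{JZZ}. For other uses of convexity to produce potentials with prescribed behavior, see~\cite{IP,Jen,BKL}.

\subsection{About the proofs and the organization}

We code orbits by their return times to~$J_0$, and recall the necessary facts in~\S\ref{s:prelim}. The two thresholds arise as follows. Put $s=\gamma/\gamma_*$. The ergodic sum along an excursion of length~$n$ has \Holder{} constant of order at most $\sum_{j\le n}j^{-s}$, and this is $O(\log n)$ exactly when $s\ge1$. For $s<1$, an excursion of length~$n$ creates distortion of order~$n^{1-s}$ and damps the distortion inherited from the past by a factor~$n^{-s}$. The damping prevails exactly when $s>1/2$.

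In~\S\ref{s:key} we turn this balance into a proof of the Quantitative Key Lemma. In~\S\ref{s:main} we state the Main Theorem, which holds for every \Holder{} exponent, derive Theorems~\ref{t:local} and~\ref{t:cohomology}, and then prove it. Its proof is independent of~\S\ref{s:key}. Theorem~\ref{t:test} is proved in~\S\ref{s:test} and Theorem~\ref{t:sharp} in~\S\ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}

We write $\N=\{1,2,\ldots\}$, and denote by $\|\cdot\|$ the uniform norm and by $|\cdot|_\gamma$ the \Holder{} seminorm of a function on its domain. The letter~$C$ denotes positive constants that may change from line to line. They may depend on~$\alpha$ and on the potentials at hand, but not on points, words, or running indices. Adding a constant to a potential does not affect our statements, so \emph{from now on potentials are normalized to vanish at~$0$}.

\subsection{Known results}

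We use the following facts from~\cite{CIR}.
\begin{enumerate}
\item[(F1)] We have $nx_n^\alpha\to1/\alpha$, and $C^{-1}n^{1/\gamma_*}\le Df^n\le Cn^{1/\gamma_*}$ on~$J_n$ for every~$n$ in~$\N$ \cite[Lemma~2.1]{CIR}.
\item[(F2)] There is an entropy-preserving affine homeomorphism between~$\sM$ and the space of invariant probability measures of the full shift on two symbols \cite[Lemma~2.6]{CIR}. So~$\sM$ is a compact \textsc{Choquet} simplex on which entropy is affine and upper semicontinuous.
\item[(F3)] Put $Z_N(\varphi)\coloneqq\sum_Q\sup_Q\exp(S_N\varphi)$, where~$Q$ runs over $\bigvee_{j=0}^{N-1}f^{-j}\{[0,x_1],J_0\}$. The map~$f^N$ is injective on each~$Q$, and $\frac1N\log Z_N(\varphi)\to P(\varphi)$ \cite[Lemma~2.7 and Proposition~2.9]{CIR}.
\item[(F4)] A \Holder{} continuous potential~$\varphi$ undergoes a phase transition in temperature if and only if $P(\beta\varphi)=0$ for some $\beta>0$ \cite[Proposition~2.10]{CIR}.
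\item[(F5)] If~$\varphi$ is \Holder{} continuous and $\mu\neq\delta_0$, then $P(\varphi)>\int\varphi\dd\mu$ \cite[Key Lemma]{CIR}. In particular, if~$\varphi$ undergoes a phase transition in temperature, then~$\delta_0$ is its unique maximizing measure.
\end{enumerate}
By (F1), for each \Holder{} continuous~$\varphi$ there is~$a$ in $(0,1]$ such that
\begin{equation}\label{e:size}
|\varphi|\le Cn^{-a}\quad\text{on }\overline{J_n},\text{ for every }n\in\N.
\end{equation}

\begin{lemm}\label{l:sarig}
Let $\tau>0$, and put $\tau_0\coloneqq\min\{\tau,1\}$ and $\gamma\coloneqq(\alpha+\tau_0)/(1+\alpha)$. Then $\Sspace\subseteq\cH^\gamma$.
\end{lemm}

\begin{proof}
A potential~$\varphi$ in~$\Sspace$ satisfies $|\varphi'(x)|\le Cx^{\tau_0-1}$, so it is in~$C^{\tau_0}$. Since $|J_n|=x_{n+1}^{1+\alpha}$, its seminorm of exponent~$\gamma$ on~$J_n$ is at most $Cx_{n+1}^{\tau_0-1}|J_n|^{1-\gamma}=C$.
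\end{proof}

\subsection{Induced map and induced sums}

Let $g_0\colon[0,1]\to[0,x_1]$ and $g_1\colon[0,1]\to[x_1,1]$ be the inverse branches of~$f$, extended by continuity. Put $K\coloneqq[x_1,1]$ and, for~$n$ in~$\N$,
\[
G_n\coloneqq g_1\circ g_0^{n-1}|_K\quad\text{and}\quad I_n\coloneqq G_n(J_0).
\]
The intervals $I_1,I_2,\ldots$ partition~$J_0$ from right to left, and $G_n(K)\subseteq J_0$. On~$I_n$, the first return time~$m$ to~$J_0$ equals~$n$, and the first return map~$F$ is the inverse of~$G_n$. The \emph{itinerary} of~$x$ in~$J_0$ is the sequence $m(x),m(F(x)),\ldots$. By (F1), there is~$\theta$ in $(0,1)$ such that
\begin{equation}\label{e:G}
C^{-1}n^{-1/\gamma_*}\le G_n'\le\min\{\theta,Cn^{-1/\gamma_*}\}.
\end{equation}
In particular, $|I_n|$ is comparable to~$n^{-1/\gamma_*}$.

For a word $w=n_1\cdots n_k$ with letters in~$\N$, put $|w|\coloneqq k$, $m_w\coloneqq n_1+\cdots+n_k$ and $G_w\coloneqq G_{n_1}\circ\cdots\circ G_{n_k}$. Given a potential~$\varphi$, define functions on~$K$ by $\Phi_\emptyset\coloneqq0$,
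\begin{equation}\label{e:cocycle}
\Phi_n\coloneqq\varphi\circ G_n+\sum_{j=1}^{n-1}\varphi\circ g_0^j,
\quad\text{and}\quad
\Phi_{vw}=\Phi_v\circ G_w+\Phi_w.
\end{equation}
For~$y$ in~$J_0$ we have $\Phi_w(y)=S_{m_w}\varphi(G_w(y))$. The \emph{induced potential} is the function on~$J_0$ given by $\Phi(x)\coloneqq S_{m(x)}\varphi(x)=\Phi_{m(x)}(F(x))$. The same objects for potentials called $\psi$, $\xi$ and~$u$ are denoted with the letters $\Psi$, $\Xi$ and~$U$.

For a nonempty word~$w$, the fixed point~$p_w$ of~$G_w$ lies in~$J_0$ and is periodic for~$f$. The measure~$\mu_w$ in~$\sM$ carried by its orbit satisfies
\begin{equation}\label{e:periodic}
m_w\int\varphi\dd\mu_w=\Phi_w(p_w).
\end{equation}
Every point of $(0,1]$ visits~$J_0$. Hence, for~$\mu$ in~$\sM$, the measure $\mu|_{J_0}$ is $F$-invariant and \textsc{Kac}'s formula gives
\begin{equation}\label{e:kac}
\int\varphi\dd\mu=\int_{J_0}\Phi\dd\mu.
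\end{equation}
If $\mu\ne\delta_0$ is ergodic and $\nu=\mu|_{J_0}/\mu(J_0)$, then \textsc{Abramov}'s formula gives $h_\mu=\mu(J_0)h_\nu(F)$. Every ergodic $F$-invariant probability measure~$\nu$ for which~$m$ is integrable arises in this way.

Let~$\varphi$ be in~$\cH^\gamma$ and put $s\coloneqq\gamma/\gamma_*$. The map~$g_0^j$ sends~$K$ onto~$\overline{J_j}$ with derivative at most~$Cj^{-1/\gamma_*}$. So~\eqref{e:cocycle} yields
\begin{equation}\label{e:holder}
|\Phi_n|_\gamma\le C\sum_{j=1}^nj^{-s}
\quad\text{and}\quad
|\Phi_{wn}|_\gamma\le\|G_n'\|^\gamma|\Phi_w|_\gamma+|\Phi_n|_\gamma.
\end{equation}
In particular, whatever the value of~$s$,
\begin{equation}\label{e:crude}
|\Phi_{n_1\cdots n_k}|_\gamma\le C\sum_{j=0}^{k-1}\theta^{\gamma j}n_{k-j}.
\end{equation}
If $s>1$, then~\eqref{e:holder} bounds the oscillation of~$\Phi_w$ independently of~$w$. This applies to~$\xi$, whose exponent is $\min\{\alpha,1\}>\gamma_*$. Finally, put $b_n\coloneqq\sum_{j=1}^nx_j^\alpha$. By the monotonicity of~$\xi$ and (F1),
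\begin{equation}\label{e:b}
b_n\le\Xi_n\le b_n+1,\qquad C^{-1}\log(n+1)\le b_n\le C\log(n+1),\qquad b_{3n}-b_n\le C.
\end{equation}
It follows from the definitions that $\lambda(\varphi)<0$ if and only if there is $\varepsilon>0$ such that $\Phi_n\le C-\varepsilon b_n$ on~$K$ for every~$n$.

\begin{lemm}\label{l:sufficient}
Let~$\varphi$ be \Holder{} continuous, and let $(c_n)_{n\in\N}$ be positive numbers such that $\sum_n\exp(-\beta c_n)$ is finite for some $\beta>0$. If
\[
\int\varphi\dd\mu\le-\sum_nc_n\mu(I_n)\quad\text{for every }\mu\in\sM,
\]
then~$\varphi$ undergoes a phase transition in temperature. In particular, this is the case if~$\delta_0$ is maximizing for $\varphi+\varepsilon\xi$ for some $\varepsilon>0$.
\end{lemm}

\begin{proof}
Increase~$\beta$ so that $\sum_n\exp(-\beta c_n)\le1$. Let $\mu\neq\delta_0$ be ergodic and put $\nu\coloneqq\mu|_{J_0}/\mu(J_0)$. The partition $\{I_n\}$ is generating for~$F$, so by \textsc{Jensen}'s inequality
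\[
h_\nu(F)\le-\sum_n\nu(I_n)\log\nu(I_n)\le\beta\sum_nc_n\nu(I_n).
\]
Multiplying by $\mu(J_0)$, we get $h_\mu+\beta\int\varphi\dd\mu\le0$. Hence $P(\beta\varphi)=0$, and (F4) applies. For the last assertion, take $c_n=\varepsilon b_n$ and use~\eqref{e:kac} and~\eqref{e:b}.
\end{proof}

\section{The Quantitative Key Lemma}\label{s:key}

Fix $\gamma>\gamma_*/2$ and~$\varphi$ in~$\cH^\gamma$, and write $P\coloneqq P(\varphi)$, so that $P\ge0$. Decreasing~$\gamma$ if necessary, assume that $s=\gamma/\gamma_*$ lies in $(1/2,1)$. For~$n$ in~$\N$ and a word $w=n_1\cdots n_k$, put
\[
\cA(n)\coloneqq\{n'\in\N\colon n/2\le n'\le n+1\}
\quad\text{and}\quad
\cA(w)\coloneqq\cA(n_1)\times\cdots\times\cA(n_k).
\]

\begin{prop}\label{p:gain}
There is $\varepsilon>0$ such that for every nonempty word~$w$ and every~$y$ in~$K$,
\[
\sum_{w'\in\cA(w)}\exp\bigl(\Phi_{w'}(y)-m_{w'}P\bigr)\ge\exp\bigl(\Phi_w(y)+\varepsilon\,\Xi_w(y)-m_wP\bigr).
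\]
\end{prop}

\subsection{Proof of the Quantitative Key Lemma assuming Proposition~\ref{p:gain}}

By the ergodic decomposition, we may assume that~$\mu$ is ergodic and distinct from~$\delta_0$. Choose~$x$ in~$J_0$ generic for~$\mu$. Given~$k$, let~$w$ consist of the first~$k$ letters of the itinerary of~$x$, and put $y\coloneqq F^k(x)$. The points $G_{w'}(y)$, for~$w'$ in~$\cA(w)$, are pairwise distinct. Each is mapped to~$y$ by~$f^{m_{w'}}$, and $m_{w'}\le2m_w$. Those with $m_{w'}=N$ therefore lie in distinct elements of the partition defining $Z_N(\varphi)$. By Proposition~\ref{p:gain},
\[
\exp\bigl(S_{m_w}(\varphi+\varepsilon\xi)(x)-m_wP\bigr)\le\sum_{N=1}^{2m_w}\exp(-NP)Z_N(\varphi).
\]
By (F3), the right side grows subexponentially in~$m_w$. Taking logarithms, dividing by~$m_w$, and letting $k\to+\infty$, we obtain $\int(\varphi+\varepsilon\xi)\dd\mu\le P$. \qed

\subsection{Proof of Proposition~\ref{p:gain}}

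Write $w=n_1\cdots n_k$ and define
\[
H_0\coloneqq1,\qquad H_i\coloneqq\|G_{n_i}'\|^\gamma H_{i-1}+n_i^{1-s},\qquad r_i\coloneqq H_{i-1}n_i^{-s}.
\]
Then $H_i\ge1$, and $|\Phi_{n_1\cdots n_i}|_\gamma\le CH_i$ by~\eqref{e:holder} and induction.

\partn{1} We first bound the cost of changing one letter. Fix~$i$, put $v\coloneqq n_1\cdots n_{i-1}$ and $n\coloneqq n_i$, and let~$n'$ be in~$\cA(n)$. Put $t\coloneqq|n-n'|$ and suppose $t\ge1$. For~$z$ in~$K$, the points $G_n(z)$ and $G_{n'}(z)$ lie in a union of $t+1$ consecutive intervals~$\overline{I_j}$ with $j\ge n/2$. So their distance is at most $Ctn^{-1/\gamma_*}$. Now
\[
\Phi_{vn}(z)=(\Phi_v+\varphi)(G_n(z))+\sum_{j=1}^{n-1}\varphi(g_0^j(z)),
\]
and the seminorm of $\Phi_v+\varphi$ on~$K$ is at most~$CH_{i-1}$. Together with~\eqref{e:size}, this gives a constant~$C_1$ such that
\begin{equation}\label{e:cost}
|\Phi_{vn}(z)-\Phi_{vn'}(z)|\le C_1\bigl(r_it^\gamma+tn_i^{-a}\bigr).
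\end{equation}
This inequality is trivial for $t=0$.

Given $w'=n_1'\cdots n_k'$ in~$\cA(w)$, pass from~$w$ to~$w'$ by changing one letter at a time, from the last to the first. When the $i$-th letter is changed, the letters before it are still those of~$w$. So~\eqref{e:cost}, with $z=G_{n'_{i+1}\cdots n'_k}(y)$, bounds the change in the sum. Adding these bounds and summing over~$w'$, we get
\begin{equation}\label{e:product}
\sum_{w'\in\cA(w)}\exp\bigl(\Phi_{w'}(y)-m_{w'}P\bigr)\ge\exp\bigl(\Phi_w(y)-m_wP\bigr)\prod_{i=1}^kW_i,
\end{equation}
where
\[
W_i\coloneqq\sum_{n'\in\cA(n_i)}\exp\Bigl(-C_1\bigl(r_i|n'-n_i|^\gamma+|n'-n_i|n_i^{-a}\bigr)-(n'-n_i)P\Bigr).
\]

\partn{2} Next we bound~$W_i$ from below. The terms $n'=n_i$ and $n'=n_i+1$ give
\[
W_i\ge1+\exp(-C_1(r_i+1)-P).
\]
Suppose $r_i\le1$. Since $r_i\ge1/n_i$, we have $r_i^{-a}\le n_i^a\le n_i$. Thus for each integer~$t$ in $[0,r_i^{-a}/2]$, the letter $n_i-t$ is in~$\cA(n_i)$, and both $r_it^\gamma$ and $tn_i^{-a}$ are at most~$1$. As $P\ge0$, it follows that
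\[
W_i\ge\tfrac12\exp(-2C_1)\,r_i^{-a}.
\]
Use the second bound when~$r_i$ is small, and the first otherwise. We conclude that for each $R>0$ there is $C_R>0$, independent of~$w$ and~$i$, such that
\begin{equation}\label{e:W}
r_i\le R\quad\text{implies}\quad\log(1+2/r_i)\le C_R\log W_i.
\end{equation}

\partn{3} Finally, we show that the numbers~$r_i$ are small often enough. By~\eqref{e:G} and because $s>1/2$, there is $c>0$ such that $2c\le2s-1$ and $\|G_n'\|^\gamma\le(n+1)^{-2c}$ for every~$n$. Then
\[
\frac{H_i}{H_{i-1}}=\|G_{n_i}'\|^\gamma+\frac{n_i^{1-2s}}{r_i}\le(n_i+1)^{-2c}\Bigl(1+\frac{2}{r_i}\Bigr).
\]
Choose~$R$ such that $\log(1+2/R)\le c\log2$. Multiply the last inequality over~$i$, and use $H_k\ge H_0$, \eqref{e:W} and $W_i\ge1$. We obtain
\[
2c\sum_{i=1}^k\log(n_i+1)\le\sum_{i=1}^k\log\Bigl(1+\frac2{r_i}\Bigr)\le ck\log2+C_R\sum_{i=1}^k\log W_i.
\]
Since $\log(n_i+1)\ge\log2$, this gives $\sum_i\log W_i\ge(c/C_R)\sum_i\log(n_i+1)$. By~\eqref{e:b}, the last quantity is at least $\varepsilon\,\Xi_w(y)$ for some $\varepsilon>0$ independent of~$w$ and~$y$. The proposition now follows from~\eqref{e:product}. \qed

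\section{Main Theorem and proof of Theorems~\ref{t:local} and~\ref{t:cohomology}}\label{s:main}

\begin{maintheorem}
Let~$\varphi$ be a \Holder{} continuous potential with $\varphi(0)=0$ and $\lambda(\varphi)<0$. There is~$M$ in~$\N$ such that the following are equivalent:
\begin{enumerate}
\item[1.] $\varphi$ undergoes a phase transition in temperature;
\item[2.] $\delta_0$ is the unique maximizing measure for~$\varphi$;
\item[3.] $\sup\{\int\varphi\dd\mu\colon\mu\in\sM,\ \supp(\mu)\subseteq[x_M,1]\}<0$;
\item[4.] there is $\varepsilon>0$ such that $\int\Phi\dd\nu\le-\varepsilon\int\Xi\dd\nu$ for every finite $F$-invariant measure~$\nu$ on~$J_0$.
\end{enumerate}
\end{maintheorem}

In condition~4 the return time need not be integrable. The integral of~$\Phi$ is defined in $[-\infty,+\infty)$ because~$\Phi$ is bounded above. Unlike the corresponding integer in~\cite{CIR}, our~$M$ is not given by a formula.

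\begin{rema}
The robustness assertion of \cite[Main Theorem]{CIR} also extends. Suppose these conditions hold and $\varphi(x)\le-cx^\tau$ near~$0$, with $c>0$ and $\tau\le\alpha$. Then $\varphi(x)\le-cx^\tau+C\xi(x)$ on $[0,1]$. Combining this with condition~4 and~\eqref{e:kac}, we find $\varepsilon'>0$ such that $\int\varphi\dd\mu\le-2\varepsilon'\int x^\tau\dd\mu$ on~$\sM$. By Lemma~\ref{l:sufficient}, every \Holder{} continuous~$\tvarphi$ with $\tvarphi(0)=0$ and $\tvarphi(x)\le\varphi(x)+\varepsilon'x^\tau$ undergoes a phase transition in temperature.
\end{rema}

\subsection{Proof of Theorem~\ref{t:local}, Corollary~\ref{c:integral} and Theorem~\ref{t:cohomology}}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Item~1 is part of the Main Theorem. For item~2, by (F5) we only need to show $\lambda(\varphi)<0$. Apply the Quantitative Key Lemma to~$\beta\varphi$, where $P(\beta\varphi)=0$. In view of~\eqref{e:periodic}, there is $\varepsilon>0$ such that
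\begin{equation}\label{e:periodic bound}
\Phi_w(p_w)\le-\varepsilon\,\Xi_w(p_w)\quad\text{for every nonempty word }w.
\end{equation}
By~\eqref{e:holder} with $s=1$ and~\eqref{e:b}, there is~$C_2$ such that $|\Phi_n|_{\gamma_*}\le C_2b_n$. Choose $\delta>0$ with $C_2\delta^{\gamma_*}\le\varepsilon/2$, and~$k$ with $\theta^k\le\delta/2$. Take a finite subset of~$J_0$ that is $\delta/2$-dense in~$K$, and let~$V$ be the set of words formed by the first~$k$ letters of the itineraries of its points.

Let~$n$ be in~$\N$ and~$y$ in~$K$. There is~$v$ in~$V$ such that every point of $G_v(K)$ is within~$\delta$ of~$y$. For $p\coloneqq p_{nv}$, inequality~\eqref{e:periodic bound} gives $\Phi_n(G_v(p))+\Phi_v(p)\le-\varepsilon b_n$. Therefore
\[
\Phi_n(y)\le\Phi_n(G_v(p))+\frac\varepsilon2b_n\le-\frac\varepsilon2b_n+\max_{v'\in V}\|\Phi_{v'}\|,
\]
which proves $\lambda(\varphi)<0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:integral}]
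Here $s=\gamma/\gamma_*>1$. Since $|J_j|=x_{j+1}^{1+\alpha}$ and $x_j/x_{j+1}=1+O(1/j)$, we have $\int_{J_j}t^{-1-\alpha}\dd t=1+O(1/j)$. The oscillation of~$\varphi$ on~$J_j$ is $O(j^{-s})$. So by~\eqref{e:size}, for every~$z$ in~$J_j$,
\[
\Bigl|\varphi(z)-\int_{J_j}\frac{\varphi(t)}{t^{1+\alpha}}\dd t\Bigr|\le C(j^{-s}+j^{-1-a}).
\]
These errors are summable. Thus, uniformly for~$x$ in~$J_n$, we have $S_n\varphi(x)=\int_x^1\varphi(t)t^{-1-\alpha}\dd t+O(1)$ and $\log n=\alpha\log(1/x)+O(1)$. Hence the left side of~\eqref{e:integral} equals $\alpha\lambda(\varphi)$, and Theorem~\ref{t:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cohomology}]
The hypotheses imply $\lambda(\varphi)<0$, so condition~4 of the Main Theorem holds. For a $C^1$ function~$h$ of period~$1$, we have $h(f(x))=h(x+x^{1+\alpha})$. So the function $Th\coloneqq(h\circ f-h)/\xi$, extended by $Th(0)\coloneqq0$, is continuous on $[0,1]$ and satisfies $|Th(x)|\le\|h'\|x$. If~$h$ is a trigonometric polynomial, then $(h\circ f-h)'$ is continuous and is $O(x^\alpha)$. This proves the last assertion of the theorem.

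Put $q\coloneqq\varphi/\xi$ on $(0,1]$ and $q(0)\coloneqq-c$. The function~$q$ is upper semicontinuous, so it suffices to find a trigonometric polynomial~$h$ with $Th>q$ on $[0,1]$. Suppose there is none. The continuous functions that are everywhere larger than~$q$ form a nonempty open convex set, stable under adding nonnegative continuous functions. By the \textsc{Hahn--Banach} theorem, there is a nonzero finite positive measure~$\sigma$ that annihilates~$Th$ for every trigonometric polynomial~$h$ and is positive on this set. Since~$q$ is a decreasing limit of elements of the set, $\int q\dd\sigma\ge0$.

Consider the measure $\mu\coloneqq\xi^{-1}\sigma|_{(0,1]}$, which is finite on compact subsets of $(0,1]$. By density, $\int Th\dd\sigma=0$ for every periodic~$h$ of class~$C^1$. Taking~$h$ vanishing near the integers, we get
\begin{equation}\label{e:invariance}
\mu(B)=\mu(f^{-1}(B))=\mu(g_0(B))+\mu(g_1(B))\quad\text{for every \textsc{Borel} set }B\subseteq(0,1).
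\end{equation}
In particular, $(\mu(J_n))_{n\ge1}$ is nonincreasing. It tends to~$0$, because $\int\xi\dd\mu$ is finite while $\sum_nx_n^\alpha$ diverges. Iterating~\eqref{e:invariance}, we obtain
\begin{equation}\label{e:spread}
\mu(B)=\sum_{j\ge0}\mu\bigl(g_1(g_0^j(B))\bigr)\quad\text{whenever }B\subseteq J_n\setminus\{1\}\text{ for some }n\ge0.
\end{equation}
For $B=(x_1,1)$, this shows that the points $G_n(1)$ with $n\ge2$ have no mass, so $\mu(F^{-1}(1))=\mu(\{1\})$. Together with~\eqref{e:spread} for $n=0$, this proves that the finite measure $\nu\coloneqq\mu|_{J_0}$ is $F$-invariant. For $n\ge1$, \eqref{e:spread} says that $\mu(B)$ is the $\nu$-measure of the set of points that visit~$B$ before returning to~$J_0$. Hence~\eqref{e:kac} holds for~$\mu$ and every nonnegative potential. Applying it to~$\xi$ and to $C\xi-\varphi$ with~$C$ large, we get
\[
\int_{(0,1]}q\dd\sigma=\int\Phi\dd\nu\le-\varepsilon\int\Xi\dd\nu=-\varepsilon\,\sigma((0,1]).
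\]
As $q(0)<0$ and $\sigma\ne0$, it follows that $\int q\dd\sigma<0$, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

Let~$\gamma$ be such that~$\varphi$ is in~$C^\gamma$. Since $\lambda(\varphi)<0$, there are positive constants~$C_3$ and~$\varepsilon_3$ such that
\begin{equation}\label{e:coercive}
\Phi_n\le C_3-\varepsilon_3\log n\quad\text{for every }n,\qquad\text{and}\qquad\Phi\le C_3-\varepsilon_3\,\Xi.
\end{equation}
For $k\ge0$, put $\Lambda_k\coloneqq\sup\{\Phi_w(y)\colon|w|=k,\ y\in K\}$.

\begin{prop}\label{p:localization}
There is~$M$ in~$\N$ such that, for every~$k$, the supremum defining~$\Lambda_k$ is unchanged when it is restricted to words whose letters are at most~$M$.
\end{prop}

\begin{proof}
The sequence $(\Lambda_k)$ is subadditive, and $k\varphi(1)\le\Lambda_k\le kC_3$. So $\Lambda\coloneqq\lim\Lambda_k/k=\inf\Lambda_k/k$ is finite, and $e_k\coloneqq\Lambda_k-k\Lambda$ satisfies $e_k\ge0$ and $e_k=o(k)$. Put $\tPhi_w\coloneqq\Phi_w-|w|\Lambda$. Repeating a nonempty word~$w$ a number~$\ell$ of times gives $\ell\,\tPhi_w(p_w)\le e_{\ell|w|}$. Letting $\ell\to+\infty$, we get
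\begin{equation}\label{e:closed}
\tPhi_w(p_w)\le0.
\end{equation}

We claim that $E\coloneqq\sup_{w,y}\tPhi_w(y)$, where the empty word is allowed, is finite. Let $w=n_1\cdots n_k$ and~$y$ be given. For $0\le j\le k$, put $T_j\coloneqq\tPhi_{n_{k-j+1}\cdots n_k}(y)$, so that $T_0=0$ and $T_k=\tPhi_w(y)$. Let~$j_0$ minimize~$T_j$. Delete the last~$j_0$ letters of~$w$, and replace~$y$ by $G_{n_{k-j_0+1}\cdots n_k}(y)$. This replaces each~$T_j$ by $T_{j+j_0}-T_{j_0}$ and does not decrease~$\tPhi_w(y)$. So we may assume that $k\ge1$ and that all the~$T_j$ are nonnegative. Then, for $0\le j<k$, by~\eqref{e:coercive},
\[
0\le T_{j+1}\le C_3-\Lambda-\varepsilon_3\log n_{k-j}+T_j\le C_3-\Lambda-\varepsilon_3\log n_{k-j}+e_j.
\]
Thus $n_{k-j}\le C\exp(e_j/\varepsilon_3)$. By~\eqref{e:closed} and~\eqref{e:crude},
\[
\tPhi_w(y)\le|\Phi_w|_\gamma\le C\sum_{j=0}^{+\infty}\theta^{\gamma j}\exp(e_j/\varepsilon_3).
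\]
The series converges because $e_j=o(j)$, and it does not depend on~$w$ or~$y$. This proves the claim.

By~\eqref{e:coercive}, there is~$M$ such that $\tPhi_n\le-2E-1$ for $n>M$. If~$w$ contains such a letter, then splitting~$w$ at that letter gives $\tPhi_w\le-1$. Since the supremum of~$\tPhi_w$ over words of length~$k$ is $e_k\ge0$, these words can be discarded.
\end{proof}

We now prove the Main Theorem with this~$M$. The implication $1\Rightarrow2$ is (F5). The implication $2\Rightarrow3$ holds because the measures in condition~3 form a compact set that does not contain~$\delta_0$. The implication $4\Rightarrow1$ follows from~\eqref{e:kac} and Lemma~\ref{l:sufficient}.

To prove $3\Rightarrow4$, denote by $-\eta$ the supremum in condition~3. If the letters of~$w$ are at most~$M$, then~$\mu_w$ is supported in $[x_M,1]$, so $\Phi_w(p_w)\le-\eta|w|$. Moreover, $|\Phi_w|_\gamma\le CM$ by~\eqref{e:crude}. Proposition~\ref{p:localization} then gives $\Lambda_k\le CM-\eta k$. For every finite $F$-invariant measure~$\nu$, we have
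\[
k\int\Phi\dd\nu=\int\sum_{i=0}^{k-1}\Phi\circ F^i\dd\nu\le\Lambda_k\,\nu(J_0),
\]
and therefore $\int\Phi\dd\nu\le-\eta\,\nu(J_0)$. On the other hand, $\int\Phi\dd\nu\le C_3\nu(J_0)-\varepsilon_3\int\Xi\dd\nu$ by~\eqref{e:coercive}. Adding~$C_3$ times the first inequality to~$\eta$ times the second, we obtain condition~4 with $\varepsilon=\eta\varepsilon_3/(C_3+\eta)$. \qed

\section{Test potentials and proof of Theorem~\ref{t:test}}\label{s:test}

Theorem~\ref{t:test}(1) follows from what we have proved. One implication is in Lemma~\ref{l:sufficient}. For the other, apply the Quantitative Key Lemma to~$\beta\varphi$, with~$\beta$ given by (F4).

For Theorem~\ref{t:test}(2) we use the separation theorem of \textsc{Edwards}~\cite{Edw}: \emph{On a compact \textsc{Choquet} simplex, if a real upper semicontinuous convex function is bounded above by a real lower semicontinuous concave function, then there is a continuous affine function between them.} We also need the following lemma. It is known for continuous maps~\cite{IP,Jen}, and we include the argument because~$f$ is discontinuous.

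\begin{lemm}\label{l:affine}
For every continuous affine function $A\colon\sM\to\R$ with $A(\delta_0)=0$, there is a potential~$\psi$ such that $A(\mu)=\int\psi\dd\mu$ on~$\sM$.
\end{lemm}

\begin{proof}
Let~$V$ be the space of finite signed $f$-invariant measures, with the weak* topology. For~$\sigma$ in~$V$ we have $|\sigma|\le f_*|\sigma|$, and both measures have the same mass, so~$|\sigma|$ is invariant. Hence the unit ball of~$V$ is the image of the compact space $[0,1]\times\sM\times\sM$ under the continuous map $(t,\mu,\mu')\mapsto t\mu-(1-t)\mu'$. It follows that this ball is compact, and that the linear extension of~$A$ to~$V$ is continuous on it. By the \textsc{Krein--\v{S}mulian} theorem, the kernel of the extension is weak* closed. So the extension is weak* continuous, and by the \textsc{Hahn--Banach} theorem it is given by integration of a continuous function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:test}(2)]
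For~$R$ in~$\N$, let~$\cC_R$ be the set of potentials~$\varphi$ such that $\varphi(0)=P(\varphi)=0$ and $|\varphi|_{1/R}\le R$. These sets increase with~$R$ and are compact in the uniform norm. By Lemma~\ref{l:sufficient} applied to~$-\xi$, there is~$R_0$ such that~$\cC_{R_0}$ is nonempty. For $R\ge R_0$, put
\[
\rho_R(\mu)\coloneqq\min_{\varphi\in\cC_R}\Bigl(-\int\varphi\dd\mu\Bigr).
\]
This function is concave and, by the compactness of~$\cC_R$, continuous. It satisfies $\rho_R(\mu)\ge h_\mu$, it vanishes at~$\delta_0$, and by (F5) it is positive elsewhere.

Put $L_{R_0}\coloneqq1$. For $R>R_0$, choose $L_R\ge1$ such that $L_R\rho_R\ge\rho_{R_0}$ on the compact set $\{\mu\colon\int x\dd\mu\ge1/R\}$. The function $\rho\coloneqq\inf_{R\ge R_0}L_R\rho_R$ is concave and satisfies $h_\mu\le\rho(\mu)\le\rho_{R_0}(\mu)$. In particular, it is continuous at~$\delta_0$. Near every other measure it is the minimum of finitely many of the functions~$L_R\rho_R$, so it is continuous on~$\sM$. By (F2), the theorem of \textsc{Edwards} and Lemma~\ref{l:affine}, there is a potential~$\psi$ such that
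\[
h_\mu\le\int\psi\dd\mu\le\rho(\mu)\quad\text{for every }\mu\in\sM.
\]

Let~$\varphi$ be \Holder{} continuous. If it undergoes a phase transition in temperature, then~$\beta\varphi$ is in~$\cC_R$ for some $\beta>0$ and $R\ge R_0$. So $\int\psi\dd\mu\le-\beta L_R\int\varphi\dd\mu$ on~$\sM$, and~$\delta_0$ is maximizing for $\varphi+(\beta L_R)^{-1}\psi$. Conversely, if~$\delta_0$ is maximizing for $\varphi+\varepsilon\psi$, then $h_\mu+\varepsilon^{-1}\int\varphi\dd\mu\le0$ on~$\sM$, and (F4) applies.
\end{proof}

\section{Sharpness and proof of Theorem~\ref{t:sharp}}\label{s:sharp}

Both constructions add to~$-\xi$ a nonnegative potential that rewards a long excursion when it ends in a prescribed place. The next lemma spreads this reward along the excursion.

\begin{lemm}\label{l:bump}
Let~$\gamma$ be in $(0,\gamma_*)$ and put $s\coloneqq\gamma/\gamma_*$. Let $(N_j)$ be positive integers with $N_{j+1}\ge2N_j$. Let $\zeta_j\colon K\to[0,+\infty)$ vanish at both endpoints of~$K$ and satisfy $|\zeta_j|_\gamma\le CN_j^{1-s}$. Then there is a nonnegative~$u$ in~$C^\gamma$, with $u(0)=0$, such that
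\[
U_n=\sum_j\kappa_j(n)\zeta_j\quad\text{for every }n\in\N,
\]
where $\kappa_j(n)$ is in $[0,1]$, equals~$0$ for $n\le N_j$, and equals~$1$ for $n\ge2N_j$.
\end{lemm}

\begin{proof}
Put $u\coloneqq N_j^{-1}\zeta_j\circ f^i$ on~$J_i$ whenever $N_j\le i<2N_j$, and $u\coloneqq0$ elsewhere. The formula for~$U_n$ follows from~\eqref{e:cocycle}. By (F1), the seminorm of~$u$ on such an interval~$\overline{J_i}$ is at most $CN_j^{s-1}|\zeta_j|_\gamma$, which is bounded. Since~$u$ vanishes at~$0$ and at every~$x_i$, it is in~$C^\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}(1)}

Increasing~$\gamma$ if necessary, assume that $s=\gamma/\gamma_*$ is in $(1/2,1)$. Choose an integer~$L$ with $L^{1-s}>2+\alpha$. For~$j$ in~$\N$, write~$1^j$ for the word made of~$j$ letters~$1$, and put
\[
N_j\coloneqq L^j\quad\text{and}\quad A_j\coloneqq b_{N_j}+\min_K\Xi_{1^j}.
\]
By~\eqref{e:b}, there is~$D$ such that $A_j\le Dj$ for every~$j$. Let $\zeta\colon K\to[0,1]$ be a \textsc{Lipschitz} function that vanishes at the endpoints of~$K$ and equals~$1$ on~$I_2$. Put $\zeta_j\coloneqq A_j\,\zeta\circ G_{1^j2}^{-1}$ on $G_{1^j2}(K)$, and $\zeta_j\coloneqq0$ on the rest of~$K$. Since $Df\le2+\alpha$, we have
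\[
|\zeta_j|_\gamma\le Cj(2+\alpha)^j\le CN_j^{1-s}.
\]
Let~$u$ be given by Lemma~\ref{l:bump}, and let~$\chi$ be a nonnegative \textsc{Lipschitz} potential that vanishes near~$0$ and equals~$D$ on~$J_0$. We show that
\[
\varphi\coloneqq u-\xi\quad\text{and}\quad\tvarphi\coloneqq\varphi-\chi
\]
have the required properties.

\partn{1} Let~$B_j$ be the set of points of~$J_0$ whose itinerary begins with $n1^j2$ for some $n>N_j$. Then
\begin{equation}\label{e:reward}
U\le\sum_jA_j\mathbf{1}_{B_j},\qquad\text{and}\qquad A_j\le\sum_{i=0}^j\Xi\circ F^i\quad\text{on }B_j.
\end{equation}
For each~$k$, the sets $F^{-(k-i)}(B_j)$ with $1\le j\le k$ and $0\le i\le j$ are pairwise disjoint. Indeed, for a point~$x$ in such a set, $k-i$ is the largest index $\ell\le k$ with $m(F^\ell(x))\ne1$, and the sets~$B_j$ are pairwise disjoint. These sets are also contained in $F^{-k}(J_0\setminus I_2)$. Let $q\ge0$ be a \textsc{Borel} function and let~$\mu$ be in~$\sM$. Integrating $q\circ F^k$ over these sets, using the invariance of~$\mu|_{J_0}$, and letting $k\to+\infty$, we get
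\[
\sum_j\sum_{i=0}^j\int_{B_j}q\circ F^i\dd\mu\le\int_{J_0\setminus I_2}q\dd\mu.
\]
Take $q=\Xi$ and $q=D$. By~\eqref{e:kac} and~\eqref{e:reward}, we obtain
\begin{equation}\label{e:two bounds}
\int\varphi\dd\mu\le-\int_{I_2}\Xi\dd\mu
\quad\text{and}\quad
\int u\dd\mu\le D\mu(J_0).
\end{equation}

\partn{2} Let $\mu\ne\delta_0$. If $\mu(I_2)>0$, then $\int\varphi\dd\mu<0$ by~\eqref{e:two bounds}. If $\mu(I_2)=0$, then every~$B_j$ has measure zero, so $\int\varphi\dd\mu=-\int\xi\dd\mu<0$. Thus~$\delta_0$ is the unique maximizing measure for~$\varphi$, and also for~$\tvarphi$. By the second inequality in~\eqref{e:two bounds}, it is maximizing for $\tvarphi+\xi=u-\chi$. So~$\tvarphi$ undergoes a phase transition in temperature, by Lemma~\ref{l:sufficient}.

\partn{3} Let~$w_j$ be the word formed by the letter~$2N_j$, followed by~$1^j$ and by two letters~$2$. Then $U_{w_j}(p_{w_j})\ge A_j$. By~\eqref{e:b}, and because the oscillation of~$\Xi_{1^j}$ is bounded, we have $A_j\le\Xi_{w_j}(p_{w_j})\le A_j+C$. Hence, for each $\varepsilon>0$,
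\[
\Phi_{w_j}(p_{w_j})+\varepsilon\,\Xi_{w_j}(p_{w_j})\ge\varepsilon A_j-C,
\]
which is positive for large~$j$. By~\eqref{e:periodic}, the measure~$\delta_0$ is not maximizing for $\varphi+\varepsilon\xi$. By Theorem~\ref{t:test}(1), the potential~$\varphi$ does not undergo a phase transition in temperature. \qed

\subsection{Proof of Theorem~\ref{t:sharp}(2)}

Put $\gamma\coloneqq\gamma_*/2$, so that $s=1-s=1/2$. Let~$\gamma'$ be such that~$\psi$ is in~$C^{\gamma'}$, let $\beta>0$ be such that $P(-\beta\psi)=0$, and fix an integer~$k$ with $(k-1)\gamma'\ge\gamma_*$.

\partn{1} We first find words of the fixed length~$k$ on which~$\Psi$ is large. For~$N$ in~$\N$, put $\Sigma_N\coloneqq\{2N+1,\ldots,3N\}$. Let $w=nw'$ be in~$\Sigma_N^k$. We have $|\Psi_n|_{\gamma'}\le CN$ by~\eqref{e:crude}, and the length of $G_{w'}(K)$ is at most $CN^{-(k-1)/\gamma_*}$. So the oscillation of~$\Psi$ on $G_w(J_0)$ is bounded independently of~$N$ and~$w$.

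Let~$\nu$ be the $F$-invariant probability measure for which the letters of the itinerary are independent and uniformly distributed in~$\Sigma_N$. From $P(-\beta\psi)=0$ and the formulas of \textsc{Kac} and \textsc{Abramov}, we get
\[
\beta^{-1}\log N=\beta^{-1}h_\nu(F)\le\int\Psi\dd\nu\le C+N^{-k}\sum_{w\in\Sigma_N^k}\Psi(p_w).
\]
The map~$F$ permutes the points~$p_w$ in this sum, so $\sum_w\Psi_w(p_w)=k\sum_w\Psi(p_w)$. Taking~$N$ equal to $N_j\coloneqq4^j$, we find a word~$w_j$ in~$\Sigma_{N_j}^k$ such that
\begin{equation}\label{e:psi large}
\Psi_{w_j}(p_{w_j})\ge k(\beta^{-1}j\log4-C).
\end{equation}

\partn{2} We now define~$\varphi$. Put
\[
t_j\coloneqq\lceil j^{1/\gamma}\rceil\quad\text{and}\quad A_j\coloneqq b_{N_j}-\sqrt j,
\]
and consider only~$j$ large enough that $t_j\le N_j$ and $A_j>0$. Let~$D_j$ be the set of integers within distance~$t_j$ of a letter of~$w_j$. It has at most $k(2t_j+1)$ elements and is contained in $(N_j,4N_j]$, so the sets~$D_j$ are pairwise disjoint. Let~$E_j$ be the union of the intervals~$\overline{I_n}$ over the letters~$n$ of~$w_j$, and put
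\[
d_j\coloneqq t_j\min_{n\le4N_j}|I_n|
\quad\text{and}\quad
\zeta_j(y)\coloneqq A_j\max\Bigl\{0,\,1-\frac{\dist(y,E_j)}{d_j}\Bigr\}.
\]
The function~$\zeta_j$ vanishes outside $\bigcup_{n\in D_j}I_n$, and in particular at the endpoints of~$K$. Since $d_j\ge C^{-1}t_jN_j^{-1/\gamma_*}$ and $A_j\le Cj$, we have
\[
|\zeta_j|_\gamma\le A_jd_j^{-\gamma}\le Cj\,t_j^{-\gamma}N_j^{s}\le CN_j^{1-s}.
\]
Let~$u$ be given by Lemma~\ref{l:bump}, and put $\varphi\coloneqq u-\xi$. This potential is in~$C^\gamma$.

\partn{3} We have $U\le\sum_j\zeta_j\circ F$. So for every~$\mu$ in~$\sM$, by~\eqref{e:kac} and the invariance of~$\mu|_{J_0}$,
\[
\int\varphi\dd\mu\le\sum_jA_j\sum_{n\in D_j}\mu(I_n)-\sum_nb_n\mu(I_n)\le-\sum_nc_n\mu(I_n),
\]
where $c_n\coloneqq\sqrt j$ if~$n$ is in~$D_j$, and $c_n\coloneqq b_n$ if~$n$ is in none of these sets. For large~$\beta'$,
\[
\sum_n\exp(-\beta'c_n)\le\sum_n\exp(-\beta'b_n)+\sum_jk(2t_j+1)\exp(-\beta'\sqrt j)<+\infty.
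\]
By Lemma~\ref{l:sufficient}, the potential~$\varphi$ undergoes a phase transition in temperature.

On the other hand, each point of the $F$-orbit of~$p_{w_j}$ has return time in $(2N_j,3N_j]$ and is mapped by~$F$ into~$E_j$. At such a point, $U\ge A_j$ and $\Xi\le b_{3N_j}+1$. By~\eqref{e:b}, it follows that $\Phi_{w_j}(p_{w_j})\ge-k(\sqrt j+C)$. Together with~\eqref{e:periodic} and~\eqref{e:psi large}, this shows that for each $\varepsilon>0$ we have $\int(\varphi+\varepsilon\psi)\dd\mu_{w_j}>0$ for large~$j$. Therefore~$\delta_0$ is not maximizing for $\varphi+\varepsilon\psi$. \qed

\end{document}
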